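\documentclass{article}
\usepackage[english]{babel}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{teor}{Theorem}[section]
\newtheorem*{teorA}{Theorem A}
\newtheorem*{teorB}{Theorem B}
\newtheorem*{teorC}{Theorem C}
\newtheorem{lemma}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[teor]{Definition}
\newtheorem{exem}[teor]{Example}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Qcoh}{Qcoh}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Y}{\mathbb{Y}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
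\newcommand{\q}{\mathfrak{q}}
\newcommand{\ai}{\mathfrak{a}}
\newcommand{\bi}{\mathfrak{b}}
\newcommand{\y}{\mathbf{y}}
\newcommand{\Lt}{\otimes^{\mathbf{L}}}
\newcommand{\Mod}{\text{\rm -Mod}}

\title{Hearts with exact products in the derived category of a commutative ring}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $R$ be any commutative ring and let $\Hh$ be the heart of a homotopically smashing (for instance, compactly generated) t-structure in $\D(R)$. When products are exact in $\Hh$, we show that the centre $B$ of $\Hh$ has an idempotent ideal $\m$ such that the cocontinuous $R$-linear endofunctors of $\Hh$ are the almost $(B,\m)$-modules, and that inverting any $b\in\m$ turns $\Hh$ into the category of $B_b$-modules. We deduce that $\Hh$ has enough projectives exactly when it is locally finitely generated with exact products, and exactly when it is equivalent to $\Qcoh(\Y)$ for a specialization-stable open subscheme $\Y$ of an affine scheme. We also determine all compactly generated t-structures whose heart has exact products. If $R$ is Noetherian, such a heart is already a module category. These results strengthen the classification of module hearts by Parra and Saor\'in.
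\end{abstract}

{\bf Mathematics Subject Classification:} 18G80, 18E10, 13D09, 16H05

\section{Introduction}

A t-structure in a triangulated category, in the sense of Beilinson, Bernstein and Deligne \cite{BBD}, singles out an abelian subcategory, its heart, together with a cohomological functor onto it. For the derived category $\D(R)$ of a commutative ring, two problems have received much attention. The first is to list the t-structures. The compactly generated ones correspond to filtrations of $\Spec(R)$, by \cite{AJS} for Noetherian rings and by \cite{Hr} in general. They are homotopically smashing, that is, their co-aisles are closed under directed homotopy colimits, and over a Noetherian ring the converse holds \cite{HN}. The second problem is to recognize the hearts.

Parra and Saor\'in \cite{PS} studied the second problem for Noetherian $R$. Their first theorem says that a compactly generated t-structure with left bounded filtration has a Grothendieck heart. This is now known for all homotopically smashing t-structures \cite{SSV}, and compactly generated ones even have locally finitely presented hearts \cite{SS}. For local coherence see \cite{Sa} and \cite{MP}. Their second theorem determines the compactly generated t-structures whose heart is a module category, and shows that such a heart is the category of quasi-coherent sheaves on an affine subscheme of $\Spec(R)$. The proof relies on the progenerator and on the Noetherian hypothesis.

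We strengthen this second theorem in three ways. The ring is an arbitrary commutative ring, the t-structure is only homotopically smashing, and the heart is only asked to have exact products (condition AB4*). New hearts then appear, among them all categories of almost modules over commutative rings. In the statements, $\Hh_b$ is the subcategory of objects on which a central element $b$ is invertible, and $h=\bigoplus_{i\in\mathbb{Z}}H^i$ is the total cohomology of a complex.

\begin{teorA}
Let $R$ be a commutative ring, let $\Hh$ be the heart of a homotopically smashing t-structure in $\D(R)$ and let $B$ be the centre of $\Hh$. Suppose that products are exact in $\Hh$. There is a smallest ideal $\m$ of $B$ such that $\m Z=Z$ for all $Z\in\Hh$. It is idempotent, and:
\begin{enumerate}
\item $M\mapsto M\otimes_B?$ induces an equivalence from the category of almost $(B,\m)$-modules onto the category of cocontinuous $R$-linear endofunctors of $\Hh$;
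\item for each $b\in\m$, the functor $h:\Hh_b\to B_b\Mod$ is an equivalence.
\end{enumerate}
Conversely, each category of almost modules over a commutative ring is such a heart.
\end{teorA}

\begin{teorB}
For the heart $\Hh$ of a homotopically smashing t-structure in $\D(R)$, with $R$ any commutative ring, the following are equivalent:
\begin{enumerate}
\item $\Hh$ has enough projectives;
\item $\Hh$ is locally finitely generated and has exact products;
\item $\Hh$ has exact products and the ideal $\m$ is pure;
\item $\Hh\simeq\Qcoh(\Y)$ for an open subscheme $\Y$ of an affine scheme, with $\Y$ stable under specialization.
\end{enumerate}
One can then take $\Y=\Spec(B)\setminus V(\m)$, the equivalence is given by $h$, and every $Z\in\Hh$ is isomorphic to $\coprod_iH^i(Z)[-i]$. Such a heart is a module category if and only if $\m=B$.
\end{teorB}

For compactly generated t-structures, the condition can be read off from the filtration.

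\begin{teorC}
Let $R$ be a commutative ring, let $\phi$ be a Thomason filtration of $\Spec(R)$ with heart $\Hh_\phi$, and put $Y_n=\phi(n)\setminus\phi(n+1)$. The following are equivalent:
\begin{enumerate}
\item $\Hh_\phi$ has exact products;
\item $\Hh_\phi$ has enough projectives;
\item for each $n\in\mathbb{Z}$:
\begin{enumerate}
\item $Y_n$ is stable under generalization;
\item if $I$ is a finitely generated ideal with $V(I)\subseteq\phi(n)$, then $V(I)\cap Y_n$ is the image of $\Spec(R_{n,I})$ for a flat ring epimorphism $R/I\to R_{n,I}$.
\end{enumerate}
\end{enumerate}
If $R$ is Noetherian, they are also equivalent to:
\begin{enumerate}
\setcounter{enumi}{3}
\item $\Hh_\phi$ is a module category;
\item each $Y_n$ is stable under generalization and $\bigcup_nY_n$ is the image of $\Spec(R')$ for a flat ring epimorphism $R\to R'$.
\end{enumerate}
In this last case $\Hh_\phi\simeq R'\Mod$.
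\end{teorC}

The equivalence of 4 and 5 is a reformulation of the classification in \cite[Section 5]{PS}. Thus, even in the setting of that paper, exactness of products gives the same conclusion as the existence of a progenerator. Kanda \cite{K} proved that a divisorial Noetherian scheme is affine if its quasi-coherent sheaves have exact products. The quasi-affine case of his result is Theorem C for a filtration with one jump. Martini, Parra, Saor\'in and Virili \cite{MPSV} showed that a locally finitely presented Grothendieck category with exact products need not have enough projectives, but that it does when it is a category of almost modules over a commutative ring. Theorem B gives the positive answer for our hearts.

Assertion 1 of Theorem A is the almost analogue of the description of bimodules over an Azumaya algebra. So $\Hh$ is a twisted form of the category of almost $(B,\m)$-modules, and assertion 2 removes the twist outside $V(\m)$. We have not been able to decide whether $\Hh$ itself is always equivalent to the category of almost $(B,\m)$-modules. Theorem B proves this whenever $\m$ is pure, and hence for all compactly generated t-structures.

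Section 2 fixes the terminology. In Section 3 we construct an exact functor $Q$ on $\Hh$, following Roos \cite{R}, and use the symmetry of the derived tensor product to obtain isomorphisms $X\otimes_RQ(Y)\cong Y\otimes_RQ(X)$. They play the role of the Goldman element of an Azumaya algebra (see \cite{KO}) and yield a trace with image $\m$. In Section 4 we localize at the primes of $B$ and prove Theorems A and B. Section 5 contains the proof of Theorem C.

\section{Terminology and preliminaries}

Throughout, $R$ is a commutative ring with identity. A functor is \emph{cocontinuous} when it preserves all colimits. The residue field at a prime $\p$ is $k(\p)$.

\subsection{The centre of a Grothendieck category}

Let $\Hh$ be a Grothendieck category. Its \emph{centre} $B$ is the commutative ring of natural endomorphisms of the identity functor. If $\Hh$ is linear over a commutative ring $\Lambda$ and $M$ is a $\Lambda$-module, then $M\otimes_\Lambda Z$ is the object representing $\Hom_\Lambda(M,\Hom_\Hh(Z,?))$. Cocontinuous $\Lambda$-linear functors commute with $M\otimes_\Lambda?$. An additive functor from $\Hh$ to abelian groups takes values in $B$-modules, by functoriality. If it is left exact and preserves products, then it is representable, by the special adjoint functor theorem.

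For $b\in B$ and $\n\in\Spec(B)$ we put $Z_b=B_b\otimes_BZ$ and $Z_\n=B_\n\otimes_BZ$. These are direct limits of copies of $Z$, so they are exact in $Z$. We write $\Hh_b$, $\Hh_\n$ and $\Hh_{k(\n)}$ for the full subcategories of objects on which the action of $B$ factors through $B_b$, $B_\n$ and $k(\n)$, respectively. The first two are Grothendieck categories closed under limits and colimits in $\Hh$.

\subsection{Idempotent and pure ideals}\label{sub.ideals}

Let $\m$ be an idempotent ideal of a commutative ring $B$. A homomorphism of $B$-modules is an \emph{almost isomorphism} when $\m$ kills its kernel and cokernel. The category of \emph{almost $(B,\m)$-modules} is the localization of $B\Mod$ at these maps (see \cite{GR}). It is a Grothendieck category with exact products.

We need the following standard construction (cf.\ \cite{Qu}). Let $I$ be an idempotent two-sided ideal of an arbitrary ring $A$. An \emph{$I$-telescope} is the direct limit $N$ of a sequence of finitely generated free left modules whose transition matrices have entries in $I$. It is flat and $N=IN$. If $M=IM$ is a left module, then each $v\in M$ lies in the image of a map from an $I$-telescope: write $v=\sum a_iv_i$ with $a_i\in I$, do the same with each $v_i$, and continue.

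An ideal $\ai$ of $B$ is \emph{pure} when each $b\in\ai$ satisfies $b=be$ for some $e\in\ai$. Equivalently, $\ai B_\n=0$ for all primes $\n\supseteq\ai$. The sets $\Spec(B)\setminus V(\ai)$, with $\ai$ pure, are exactly the open subsets stable under specialization \cite[Tag 04PQ]{SP}.

\begin{lemma}\label{lem.pure}
Let $\ai$ be a pure ideal of $B$.
\begin{enumerate}
\item Let $F$ be an exact cocontinuous $B$-linear functor between $B$-linear Grothendieck categories in which $\ai Z=Z$ for all objects $Z$. If $F$ restricts to an equivalence between the objects killed by $1-e$, for each $e\in\ai$, then $F$ is an equivalence.
\item The category $\mathcal{M}_\ai$ of $B$-modules $M$ with $\ai M=M$ is locally finitely presented, has enough projectives and is equivalent to $\Qcoh(\Spec(B)\setminus V(\ai))$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The set $1-\ai$ is multiplicatively closed, so the subobjects $Z^{(e)}=\Ker(1-e)$ of $Z$ form a directed family. Their union is $Z$, because $bZ\subseteq Z^{(e)}$ when $b=be$. Hence $\Hom(Z,Z')=\varprojlim\Hom(Z^{(e)},Z'^{(e)})$. As $F$ commutes with $(?)^{(e)}$, it is fully faithful. As it preserves direct limits, it is dense.

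2) The modules $B/(1-e)$ are finitely presented generators. Given $e=e_0\in\ai$, choose $e_i\in\ai$ with $e_i=e_ie_{i+1}$. The $e_i$ generate a pure ideal $\mathfrak{c}\in\mathcal{M}_\ai$ which maps onto $B/(1-e)$. It is projective, since $B/\mathfrak{c}$ is flat and countably presented, and so has projective dimension at most $1$ \cite{L}. Finally, each $\Spec(B/(1-e))$ is a closed subscheme of $\Spec(B)\setminus V(\ai)$, so assertion 1 applies to sheafification.
\end{proof}

We also use these facts from \cite[Chapter IV]{L}. A map of commutative rings is a flat epimorphism if and only if it is injective on spectra and induces isomorphisms of local rings. A flat epimorphism is determined by its image in the spectrum, and its target is Noetherian if its source is.

\subsection{Homotopically smashing t-structures}

Let $(\U,\V)$, with $\V=\U^\perp[1]$, be a t-structure in $\D(R)$. We denote its heart by $\Hh=\U\cap\V$, its cohomological functor by $\tilde H:\D(R)\to\Hh$ and its left truncation by $\tau_\U$. The restriction of $\tilde H$ to $\U$ is left adjoint to the inclusion of $\Hh$. The symbol $H^i$ always means the usual cohomology module, and $\Lt$ is the derived tensor product over $R$.

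The aisle $\U$ is closed under homotopy colimits and under tensoring with $\D^{\leq0}(R)$ (see \cite[Section 2]{Hr}). For $X,Y\in\Hh$ the complex $\mathbf{R}\!\Hom_R(X,Y)$ lies in $\D^{\geq0}(R)$. So, for each $R$-module $M$,
\begin{equation}\label{eq.adj}
\Hom_{\D(R)}(X\Lt M,Y)\cong\Hom_R(M,\Hom_\Hh(X,Y)),
\end{equation}
and therefore $\tilde H(X\Lt M)\cong X\otimes_RM$.

From now on the t-structure is \emph{homotopically smashing}: $\V$ is closed under directed homotopy colimits. Then, by \cite{SSV} (see also \cite{SS}), $\tau_\U$ and $\tilde H$ commute with directed homotopy colimits, and $\Hh$ is a Grothendieck category whose coproducts and direct limits are the coproducts and directed homotopy colimits of $\D(R)$. In particular, each $H^i$ preserves direct limits in $\Hh$.

Let $\D^c$ be the subcategory of perfect complexes. Every complex is a directed homotopy colimit of objects of $\D^c$. We write $\y Z=\Hom_{\D(R)}(?,Z)_{|\D^c}$, an object of the category of additive functors $(\D^c)^{op}\to Ab$. Assertion 2 below is a case of the description of pure functors in \cite{Bo}.

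\begin{lemma}\label{lem.yoneda}
Let $F$ be an additive functor from $\D(R)$ to a cocomplete abelian category which takes directed homotopy colimits to direct limits.
\begin{enumerate}
\item $F\cong\bar F\circ\y$, where $\bar F$ is the cocontinuous extension of $F_{|\D^c}$. In particular, $F$ can be applied to morphisms $\y Z\to\y Z'$.
\item Suppose that $F:\D(R)\to R\Mod$ is $R$-linear and cohomological, and that $F(R[n])=0$ for $n\neq0$. There is an isomorphism $F(Z)\cong H^0(Z\Lt F(R))$, natural in $Z$ and $F$, which is the identity for $Z=R$.
\item If $X,Y\in\Hh$ and $\beta:\y X\to\y Y$ satisfies $\tilde H(\beta)=0$, then $\beta=0$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) The canonical map $\bar F\circ\y\to F$ is invertible on $\D^c$, and both functors take directed homotopy colimits to direct limits.

2) By assertion 1, it suffices to treat a bounded complex $Z$ of finitely generated projective modules. The triangles of stupid truncations show that $F(\sigma^{\geq0}Z)$ is the kernel of $F(Z^0)\to F(Z^1)$, and that $F(Z)$ is its quotient by the image of $F(Z^{-1})$. This is natural for chain maps and in $F$, and $F(Z^i)=Z^i\otimes_RF(R)$.

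3) Write $X$ as a directed homotopy colimit of perfect complexes $C_j$, with maps $s_j:C_j\to X$. The morphism $\beta(s_j):C_j\to Y$ satisfies $\tilde H(\beta(s_j))=\tilde H(\beta)\tilde H(s_j)=0$, so it vanishes on $\tau_\U C_j$. But $X$ is also the homotopy colimit of the $\tau_\U C_j$. Hence any map $s$ from a perfect complex to $X$ factors through some $\tau_\U C_j\to C_j\to X$, and so $\beta(s)=0$.
\end{proof}

\subsection{Compactly generated t-structures in $\D(R)$}\label{sub.thomason}

A subset of $\Spec(R)$ is \emph{Thomason} when it is a union of sets $V(I)$ with $I$ finitely generated. A \emph{Thomason filtration} $\phi$ is a decreasing sequence $(\phi(n))_{n\in\mathbb{Z}}$ of such subsets. Call a pair $(n,I)$ \emph{admissible} when $I$ is finitely generated and $V(I)\subseteq\phi(n)$. Let $K(I)$ be the Koszul complex on a finite set of generators of $I$, placed in degrees $\leq0$. Let $\U_\phi$ be the aisle generated by the $K(I)[-n]$, with $(n,I)$ admissible. By \cite{Hr}, $\phi\mapsto\U_\phi$ is a bijection onto the aisles of compactly generated t-structures. The heart $\Hh_\phi$ is locally finitely presented \cite{SS}.

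Each $U\in\U_\phi$ satisfies $\Supp(H^i(U))\subseteq\phi(i)$ for all $i$. If $T$ is a module with support in $\phi(n)$, then compactness of the constructible topology shows that each element of $T$ is killed by some $I$ with $(n,I)$ admissible. An $R/I$-module $N$ is a retract of $K(I)\Lt N$. It follows that $T[-n]\in\U_\phi$.

\section{Properties of a heart with exact products}

In this section and in Subsections \ref{sub.aux} and \ref{sub.total}, $\Hh$ has exact products. We fix a generator $G$ of $\Hh$ and let $B$ be the centre, which is an $R$-algebra.

\subsection{An exact functor on the heart}

Call a morphism $g:X\to Y$ in $\Hh$ \emph{small} when, for each $f:Y\to\coprod_iZ_i$, the composition $fg$ factors through a finite subcoproduct. Small morphisms form an ideal. If $Y$ is a directed homotopy colimit of perfect complexes $C_j$, then $Y=\varinjlim\tilde H(C_j)$ and each $\tilde H(C_j)\to Y$ is small. So \emph{every object is the sum of the images of small morphisms from $G$}. The first half of the next proof is the argument behind Roos's theorem \cite{R}.

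\begin{lemma}\label{lem.Q}
There are an exact cocontinuous $R$-linear functor $Q:\Hh\to R\Mod$ and a natural transformation $\lambda:Q\to\Hom_\Hh(G,?)$ such that the induced morphism $\epsilon_Z:G\otimes_RQ(Z)\to Z$ is an epimorphism for all $Z\in\Hh$.
\end{lemma}
\begin{proof}
Put $A=\End_\Hh(G)$. By the Gabriel--Popescu theorem \cite[Theorem X.4.1]{S}, $\Hom_\Hh(G,?)$ identifies $\Hh$ with the quotient of the category of right $A$-modules by a hereditary torsion class $\mathcal{T}$. For a right ideal $\ai$, we have $A/\ai\in\mathcal{T}$ if and only if the canonical map $p_\ai:G^{(\ai)}\to G$ is an epimorphism. Let $I$ be the intersection of all these right ideals.

The product of the $p_\ai$ is an epimorphism. Pulling it back along the diagonal gives an epimorphism $p:G'\to G$ which factors through every $p_\ai$. If $g:G\to G'$ is small, then $pg$ factors through a finite subcoproduct of each $G^{(\ai)}$, so $pg\in I$. The images of these $pg$ have sum $G$, whence $A/I\in\mathcal{T}$. Thus $\mathcal{T}$ consists of the modules killed by $I$. In particular $I$ is two-sided, and it is idempotent because $\mathcal{T}$ is closed under extensions.

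By Subsection \ref{sub.ideals}, there are a flat left $A$-module $N=IN$ and a homomorphism $\rho:N\to A$ with image $I$. The functor $?\otimes_AN$ is exact, cocontinuous and zero on $\mathcal{T}$. So $Q=\Hom_\Hh(G,?)\otimes_AN$ is exact and cocontinuous. Put $\lambda=1\otimes\rho$. The image of $\lambda_Z$ is $\Hom_\Hh(G,Z)I$, and the images of its members have sum $Z$.
\end{proof}

\subsection{The exchange isomorphism and the trace}

Put $\theta=Q\circ\tilde H$. For $Y\in\Hh$, Lemma \ref{lem.yoneda}(2) applies to $\theta(?\Lt Y)$. It gives isomorphisms
\begin{equation}\label{eq.alpha}
\theta(Z\Lt Y)\cong H^0(Z\Lt Q(Y)),
\end{equation}
natural in $Z\in\D(R)$ and $Y\in\Hh$.

\begin{prop}\label{prop.exchange}
There are isomorphisms
\[
\sigma_{X,Y}:\y(X\Lt Q(Y))\longrightarrow\y(Y\Lt Q(X)),\qquad
\bar\sigma_{X,Y}:X\otimes_RQ(Y)\longrightarrow Y\otimes_RQ(X),
\]
natural in $X,Y\in\Hh$, with $\bar\sigma_{X,Y}=\tilde H(\sigma_{X,Y})$.
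\end{prop}
\begin{proof}
Let $C$ be a perfect complex with dual $C^*$. By (\ref{eq.alpha}),
\begin{align*}
\Hom_{\D(R)}(C,X\Lt Q(Y))&\cong\theta(C^*\Lt X\Lt Y)\\
&\cong\theta(C^*\Lt Y\Lt X)\cong\Hom_{\D(R)}(C,Y\Lt Q(X)),
\end{align*}
naturally in $C$, $X$ and $Y$. This defines $\sigma$, and $\tilde H$ can be applied to it by Lemma \ref{lem.yoneda}(1).
\end{proof}

Let $\E$ be the category of cocontinuous $R$-linear endofunctors of $\Hh$. The functor $\Theta:B\Mod\to\E$, $M\mapsto M\otimes_B?$, has the right adjoint $\Psi=\Hom_\E(1_\Hh,?)$. For $F\in\E$ consider
\begin{equation}\label{eq.t}
Z\otimes_RQ(FG)\xrightarrow{\ \bar\sigma\ }FG\otimes_RQ(Z)\cong F(G\otimes_RQ(Z))\xrightarrow{F(\epsilon_Z)}FZ.
\end{equation}
This morphism is natural in $Z$, so it defines a map $t_F:Q(FG)\to\Psi(F)$. The map $t_F$ is natural in $F$. It is therefore $B$-linear, since $B$ acts on $F$ by natural endomorphisms.

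\begin{defi}
The \emph{trace} is the map $\tr=t_{1_\Hh}:Q(G)\to B$. We denote its image by $\m$, and put $\Y=\Spec(B)\setminus V(\m)$.
\end{defi}

For $F=1_\Hh$ the morphism (\ref{eq.t}) is an epimorphism. Hence $\m Z=Z$ for all $Z\in\Hh$. In particular, an object killed by a power of $\m$ is zero.

\begin{prop}\label{prop.products}
Let $b\in\m$. On $\Hh_b$, all the functors $H^i$ preserve products and all but finitely many of them are zero.
\end{prop}
\begin{proof}
Write $b=\tr(x)$. For $Y\in\Hh$ consider
\[
\beta_Y:\y Y\xrightarrow{1\otimes x}\y(Y\Lt Q(G))\xrightarrow{\sigma_{Y,G}}\y(G\Lt Q(Y))\longrightarrow\y Y,
\]
where the last arrow corresponds to $\lambda_Y$ under (\ref{eq.adj}). By definition, $\tilde H(\beta_Y)$ is multiplication by $b$. By Lemma \ref{lem.yoneda}(3), so is $\beta_Y$.

Since $\theta$ commutes with directed homotopy colimits, there are a perfect complex $C$, a map $\mu:C\to G$ and $x'\in\theta(C)$ with $\theta(\mu)(x')=x$. View $s\in H^i(Y)$ as a map $R\to Y[i]$. By naturality of (\ref{eq.alpha}), $s\otimes x$ corresponds to $\theta(s\otimes1_G)(x)\in\theta(Y[i]\Lt G)$. This element is the image, under the map induced by $\mu$, of
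\[
\theta(s\otimes1_C)(x')\in\theta(Y[i]\Lt C)\cong\theta(C[i]\Lt Y)\cong H^i(C\Lt Q(Y)).
\]
So multiplication by $b$ on $H^i(Y)$ factors, naturally in $Y$, as
\[
H^i(Y)\longrightarrow H^i(C\Lt Q(Y))\longrightarrow H^i(C\Lt\Hom_\Hh(G,Y))\longrightarrow H^i(Y),
\]
where the second arrow is induced by $\lambda_Y$ and the third by $\mu$ and evaluation. On $\Hh_b$, therefore, $H^i$ is a retract of $H^i(C\Lt\Hom_\Hh(G,?))$. As $C$ is perfect, these functors preserve products and almost all of them vanish.
\end{proof}

\subsection{The endofunctors of the heart}

\begin{teor}\label{teor.endo}
The ideal $\m$ is idempotent. The functor $\Psi$ is fully faithful, and $\Theta$ inverts precisely the almost isomorphisms. Hence $\Theta$ induces an equivalence between almost $(B,\m)$-modules and $\E$.
\end{teor}
\begin{proof}
\emph{Step 1: The counit $c_F:Z\otimes_B\Psi(F)\to FZ$ is an isomorphism.}
Let $b=\tr(x)$ and put $\eta_Z=\bar\sigma_{Z,G}\circ(1\otimes x):Z\to G\otimes_RQ(Z)$, so that $\epsilon_Z\eta_Z=b$. Define $w_F$ as the composition
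\[
FZ\xrightarrow{F(\eta_Z)}F(G\otimes_RQ(Z))\cong FG\otimes_RQ(Z)\xrightarrow{\bar\sigma^{-1}}Z\otimes_RQ(FG)\xrightarrow{1\otimes t_F}Z\otimes_B\Psi(F).
\]
The morphism $c_F\circ(1\otimes t_F)$ is (\ref{eq.t}), so $c_Fw_F=F(\epsilon_Z\eta_Z)=F(b)$. Since $\m Z=Z$ and $F$ is cocontinuous, the images of the $F(b)$, for $b\in\m$, have sum $FZ$. Thus $c_F$ is an epimorphism.

The morphism $w_F$ is natural in $F$, and for $F=1_\Hh$ it is multiplication by $b$. So each $\nu\in\Psi(F)$ satisfies $w_F\circ\nu_Z=b(1\otimes\nu)$, which means that $w_Fc_F=b$. Hence $\m$ kills $\Ker(c_F)$, and this kernel is zero. It follows that $\Psi$ is fully faithful.

\emph{Step 2: $\Theta(f)$ is invertible if and only if $\m$ kills the kernel and the cokernel of $f$.}
Suppose that $\Theta(f)$ is invertible. Evaluating at $G$ and applying $Q$, we see that $f\otimes_BQ(G)$ is invertible. Multiplication by $\tr(x)$ on a $B$-module $M$ factors naturally as $M\to M\otimes_BQ(G)\to M$, through $1\otimes x$ and $1\otimes\tr$. So it kills the kernel and the cokernel of $f$.

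Conversely, suppose that $\m$ kills both. For $b,b'\in\m$ there is a map $g$ with $fg=bb'$ and $gf=bb'$. Then $\m^2$ kills the kernel and the cokernel of each $f\otimes_BZ$, which is therefore invertible.

In particular, $\Theta(M)=0$ if and only if $\m M=0$. Since $\Theta(B/\m^2)=0$, we get $\m=\m^2$. Finally, a functor with a fully faithful right adjoint is the localization at the morphisms it inverts \cite[Proposition I.1.3]{GZ}.
\end{proof}

Two consequences will be used freely. First, $\Theta(M)=0$ if and only if $\m M=0$. Second, the unit $M\to\Psi\Theta(M)$ is an almost isomorphism, so it is bijective when some $b\in\m$ is invertible on $M$. Taking $M=B_b$, we see that \emph{the centre of $\Hh_b$ is $B_b$} for $b\in\m$.

\begin{exem}\label{exem.almost}
Let $\ai$ be an idempotent ideal of $R$ and let $\U$ be the aisle generated by the $\ai$-telescopes. If $N$ is the telescope of a sequence $(N_k)$, there is an exact sequence
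\[
0\to{\varprojlim}^1\Hom_R(N_k,H^{-i-1}X)\to\Hom_{\D(R)}(N[i],X)\to\Hom_R(N,H^{-i}X)\to0.
\]
Together with Subsection \ref{sub.ideals}, it shows that $\V=\{X:\ \ai H^j(X)=0\text{ for all }j<0\}$. So the t-structure is homotopically smashing.

We claim that $H^0$ induces an equivalence between $\Hh$ and almost $(R,\ai)$-modules. We have $\U\subseteq\D^{\leq0}(R)$, and each complex whose cohomology is killed by $\ai$ lies in $\U^\perp$. So, for $X,Y\in\Hh$,
\[
\Hom_\Hh(X,Y)\cong\Hom_{\D(R)}(X,H^0Y)\cong\Hom_R(H^0X,H^0Y).
\]
For the same reason, $\Hom_R(H^0X,?)$ and $\Ext^1_R(H^0X,?)$ vanish on the modules killed by $\ai$. Hence $\Hom_R(H^0X,?)$ inverts almost isomorphisms, and our functor is fully faithful. For any module $M$ we have $\tau_\U M\in\Hh$, and $H^0(\tau_\U M)\to M$ is an almost isomorphism. So the functor is dense.
\end{exem}

\section{Localization at the primes of the centre}

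\subsection{Two auxiliary results}\label{sub.aux}

\begin{lemma}\label{lem.points}
Let $\q$ and $\n$ be primes of $B$, and let $\p$ be the contraction of $\q$ to $R$.
\begin{enumerate}
\item $\Hh_{k(\q)}\neq0$ if and only if $\q\in\Y$. In that case $k(\p)=k(\q)$, there is a unique integer $d(\q)$ such that $S(\q):=k(\p)[-d(\q)]$ is in $\Hh$, and $\Hh_{k(\q)}$ consists of the coproducts of copies of $S(\q)$.
\item The map $\Y\to\Spec(R)$ is injective. Its image consists of the primes whose residue field has a shift in $\Hh$.
\item If $\Hh_\n$ has a simple object $S$, then $\n\in\Y$ and $S\cong S(\n)$.
\end{enumerate}
\end{lemma}
\begin{proof}
1) We have $\Hh_{k(\q)}\neq0$ if and only if $\Theta(k(\q))\neq0$, that is, $\m\not\subseteq\q$. Let $0\neq Z\in\Hh_{k(\q)}$. The map $R\to\End(Z)$ factors through $k(\p)$. By (\ref{eq.adj}), $Z$ is then a retract of $Z\Lt k(\p)$, which is a coproduct of shifted $k(\p)$-vector spaces. Choosing retractions onto the subspaces $H^i(Z)$ gives an isomorphism $Z\cong\coprod_iH^i(Z)[-i]$. So $Z$ is a coproduct of shifts of $k(\p)$. Two different shifts cannot both lie in $\Hh$, because there are no extensions of negative degree between objects of $\Hh$. Finally, $k(\q)$ acts on $S(\q)$, whose endomorphism ring is $k(\p)$. So $k(\q)=k(\p)$.

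2) The object $S(\q)$ depends only on $\p$, and $\q$ is its annihilator in $B$. Conversely, if a shift $S$ of $k(\p')$ is in $\Hh$, then the kernel $\q'$ of $B\to\End(S)=k(\p')$ is a prime over $\p'$ with $S\in\Hh_{k(\q')}$.

3) As $\End(S)$ is a division ring, the annihilator of $S$ is a prime $\q\subseteq\n$ and $S\in\Hh_k$, where $k=k(\q)$. So $\q\in\Y$ and $S\cong S(\q)$. All objects of $\Hh_k$ are then semisimple in $\Hh_\n$, so $\Hh_k$ is closed under quotients in $\Hh_\n$. Put $D=B_\n/\q B_\n$. For each $Z\in\Hh$, the quotient $(k/D)\otimes_BZ$ of $k\otimes_BZ$ lies in $\Hh_k$. It is killed by the functor $k\otimes_B?$, so it is zero. Hence $\Theta(k/D)=0$ and $k=\m k\subseteq D$. Therefore $\q=\n$.
\end{proof}

The next result is a Nakayama lemma for functors.

\begin{lemma}\label{lem.nakayama}
Let $\n$ be a prime of $B$ and let $F:\Hh_\n\to Ab$ be a nonzero cocontinuous functor which preserves products. Then $\n\in\Y$ and $F(S(\n))\neq0$.
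\end{lemma}
\begin{proof}
Put $\Lambda=F(G_\n)$ and $X=G_\n^\Lambda$, and let $u\in F(X)=\Lambda^\Lambda$ be the identity of $\Lambda$. Every element of every $F(Z)$ is a sum of elements $F(g)(u)$, with $g:X\to Z$. So an ideal $\bi$ of $B_\n$ satisfies $\bi F=F$ if and only if $u\in\bi F(X)$. By Zorn's lemma, there is an ideal $\bi$ maximal with $F':=F/\bi F\neq0$. Then $zF'=F'$ for all $z\notin\bi$, so $\bi$ is prime. Write $\bi=\q B_\n$, $D=B_\n/\bi$ and $k=k(\q)$. No nonzero element of $D$ kills $F'$, so none kills the class of $u$. Thus $F(k\otimes_BX)=k\otimes_DF'(X)\neq0$. By Lemma \ref{lem.points}, $\q\in\Y$ and $F(S(\q))\neq0$.

It remains to prove that $D$ is a field. Put
\[
W=\prod_{0\neq z\in D}(D/zD)\otimes_BG.
\]
The functor $F$ vanishes on each factor, hence on $W$ and on $k\otimes_BW$. The last object is a coproduct of copies of $S(\q)$, so it is zero. Therefore $Q(W)$ is a torsion $D$-module.

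Choose $x\in Q(G)$ with $b=\tr(x)\notin\q$. The image of $x$ under the canonical map $Q(G)\to Q(W)$ is killed by some nonzero $z_0\in D$. So $z_0\otimes x$ vanishes in $(D/zD)\otimes_BQ(G)$ for each $z\neq0$. Applying the trace gives $z_0b\in zD$. Taking $z=z_0bw$ shows that each nonzero $w\in D$ is a unit.
\end{proof}

\subsection{The total cohomology functor}\label{sub.total}

\begin{prop}\label{prop.stalk}
If $\n\in\Y$, then every object of $\Hh_\n$ has its cohomology concentrated in degree $d(\n)$.
\end{prop}
\begin{proof}
We have $0\neq\Hh_\n\subseteq\Hh_b$ for any $b\in\m\setminus\n$. By Proposition \ref{prop.products}, there are a least integer $i$ and a greatest integer $j$ for which $H^i$ and $H^j$ are nonzero on $\Hh_\n$, and both functors preserve products. They also preserve direct limits.

The functor $H^i$ is left exact on $\Hh_\n$, so it is represented by a nonzero finitely presented object of $\Hh_\n$. This object has a simple quotient, which is $S(\n)$ by Lemma \ref{lem.points}. So $H^i(S(\n))\neq0$ and $i=d(\n)$. The functor $H^j$ is right exact on $\Hh_\n$. Lemma \ref{lem.nakayama} gives $H^j(S(\n))\neq0$, so $j=d(\n)$.
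\end{proof}

\begin{teor}\label{teor.local}
For each $b\in\m$, the functor $h=\bigoplus_iH^i:\Hh_b\to B_b\Mod$ is an equivalence.
\end{teor}
\begin{proof}
We have $H^i(Z)_\n\cong H^i(Z_\n)$. By Proposition \ref{prop.stalk}, the connecting maps of a short exact sequence in $\Hh_b$ vanish at every prime of $B_b$. So $h$ is exact. It kills no nonzero object and preserves coproducts. It preserves products by Proposition \ref{prop.products}. Therefore $h\cong\Hom_\Hh(O,?)$ for a progenerator $O$ of $\Hh_b$, and $h$ identifies $\Hh_b$ with the category of right modules over $E=\End(O)$. The centre of $E$ is that of $\Hh_b$, which is $B_b$. We must prove that $E=B_b$.

Define $\Phi\in\E$ by $\Phi(Z)=O\otimes_Bh(Z_b)$. Evaluation gives a morphism $\Phi\to\Theta(B_b)$ whose components are epimorphisms. By Theorem \ref{teor.endo}, it is isomorphic to $\Theta(f)$ for a map of $B_b$-modules $f:\Psi(\Phi)\to B_b$. The functor $\Theta$ kills the cokernel of $f$, so $f$ is onto and splits. Thus evaluation has a natural section. Taking $Z=O$ and applying $h$, we get a bimodule section of the multiplication $E\otimes_BE\to E$. So $E$ is separable over its centre, and hence is a finitely generated $B_b$-module \cite[Theorem 2.1]{AG}.

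Let $\n$ be a prime not containing $b$ and put $k=k(\n)$. Then $\Hom_\Hh(k\otimes_BO,S(\n))=h(S(\n))=k$, so $k\otimes_BO\cong S(\n)$ by Lemma \ref{lem.points}. Hence $k\otimes_BE\cong h(k\otimes_BO)$ has dimension one. By Nakayama's lemma, the inclusion $B_b\to E$ is onto.
\end{proof}

\begin{proof}[Proof of Theorem A]
We know that $\m Z=Z$ for all $Z$. If $\ai$ is another ideal with this property, then $\Theta(B/\ai)=0$, so $\m\subseteq\ai$. The rest is Theorems \ref{teor.endo} and \ref{teor.local} and Example \ref{exem.almost}.
\end{proof}

\subsection{The case of enough projectives}

\begin{proof}[Proof of Theorem B]
A Grothendieck category with enough projectives has exact products, so the preceding results apply under each of the conditions 1, 2 and 3. We have $\Hh_\n=0$ if and only if $\Theta(B_\n)=0$, that is, $\m B_\n=0$. So $\m$ is pure exactly when $\Hh_\n=0$ for all primes $\n\notin\Y$.

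$4)\Longrightarrow1),2)$ This follows from Lemma \ref{lem.pure}(2).

$2)\Longrightarrow3)$ If $Z$ is finitely generated in $\Hh$, then $Z_\n$ is finitely generated in $\Hh_\n$. So a nonzero $\Hh_\n$ has a simple object, and $\n\in\Y$ by Lemma \ref{lem.points}(3).

$1)\Longrightarrow3)$ Suppose that $\Hh_\n\neq0$. There is a projective object $P$ for which $\ell:P\to P_\n$ is nonzero. Choose an epimorphism $\pi:G^{(J)}\to P$ whose components $\pi_j$ are small, and a section $s$ of $\pi$, with components $s_j:P\to G$. Some component $g$ of $\pi$ has $\ell g\neq0$. The morphism $sg$ factors through $G^{(J_0)}$ for a finite set $J_0\subseteq J$. So $g'=\sum_{j\in J_0}\pi_js_j$ is a small endomorphism of $P$ with $g'g=g$.

For $Z\in\Hh_\n$, let $F(Z)$ be the cokernel of precomposition with $1-g'$ on $\Hom_\Hh(P,Z)$. Then $F$ is right exact and preserves products. It also preserves coproducts, because $g'$ acts as zero on the cokernel of the injection $\coprod_i\Hom_\Hh(P,Z_i)\to\Hom_\Hh(P,\coprod_iZ_i)$. The class of $\ell$ in $F(P_\n)$ is nonzero, since $(1-g')g=0$ and $\ell g\neq0$. Lemma \ref{lem.nakayama} gives $\n\in\Y$.

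$3)\Longrightarrow4)$ For $\n\notin\Y$ we have $h(Z)_\n=0$, so $h$ takes values in $\mathcal{M}_\m$. Together with Proposition \ref{prop.stalk}, this also shows that $h$ is exact on $\Hh$. For $e\in\m$, the objects killed by $1-e$ lie in $\Hh_e$. By Theorem \ref{teor.local}, $h$ identifies them with the $B/(1-e)$-modules. Lemma \ref{lem.pure} now gives $\Hh\simeq\mathcal{M}_\m\simeq\Qcoh(\Y)$.

Suppose that the four conditions hold. The decomposition $h(Z)=\bigoplus_iH^i(Z)$ comes from a decomposition $Z=\coprod_iZ_i$ in $\Hh$, and $Z_i$ has cohomology only in degree $i$. This gives $Z\cong\coprod_iH^i(Z)[-i]$. If $\m=B$, then $\Hh\simeq B\Mod$. Conversely, if $\Hh$ is a module category, it has a finitely generated generator. That generator is killed by $1-e$ for some $e\in\m$. Then $1-e$ is zero in the centre, so $\m=B$.
\end{proof}

\section{The compactly generated case}

In this section $\phi$ is a Thomason filtration, $\Hh=\Hh_\phi$ and $Y_n=\phi(n)\setminus\phi(n+1)$. The letters (a) and (b) refer to the two parts of condition 3 of Theorem C.

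We start with a remark. Suppose that $N$ is a module with support in $\phi(n)$ and that $\mathbf{R}\!\Hom_R(K(J),N)=0$ for all admissible $(m,J)$ with $m>n$. Then $N[-n]\in\Hh$, because the generators with $m\leq n$ impose no condition, for degree reasons. In particular:
\begin{itemize}
\item[$(*)$] if $\p\in Y_n$ and $N$ is an $R_\p$-module with $\Supp_R(N)\subseteq\phi(n)$, then $N[-n]\in\Hh$.
\end{itemize}
So $k(\p)[-n]\in\Hh$ for $\p\in Y_n$. Conversely, if $k(\p)[-n]\in\Hh$, then $\p\in\phi(n)$ and $k(\p)[-n-1]\notin\U_\phi$, so $\p\in Y_n$.

\subsection{Necessity of the conditions}

\begin{prop}\label{prop.necessary}
If $\Hh$ has exact products, then (a) and (b) hold. The map $\Y\to\Spec(R)$ is a bijection onto $\bigcup_nY_n$ and induces isomorphisms of local rings. For admissible $(n,I)$, the preimage of $V(I)\cap Y_n$ in $\Y$ is closed in $\Spec(B)$.
\end{prop}
\begin{proof}
As $\Hh$ is locally finitely presented, Theorem B applies. The bijection is Lemma \ref{lem.points}(2), and the point $\n\in\Y$ over $\p\in Y_n$ has $d(\n)=n$. By Proposition \ref{prop.stalk} and Theorem \ref{teor.local}, $H^n:\Hh_\n\to B_\n\Mod$ is an equivalence. So the $R$-module $B_\n$ has support in $\phi(n)$, and $IB_\n=0$ for some admissible $(n,I)$. Note that $I\subseteq\p$.

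By $(*)$, the object $X=(R_\p/I^2R_\p)[-n]$ is in $\Hh$. Its endomorphism ring is local with residue field $k(\p)$. The composition $B\to\End(X)\to k(\p)$ is the action on $S(\n)$, so its kernel is $\n$. Hence $X\in\Hh_\n$, and $I$ kills $X$. Nakayama's lemma gives $IR_\p=0$. Thus all generalizations of $\p$ lie in $\phi(n)$. None lies in $\phi(n+1)$, so (a) holds.

Now $(*)$ applies to all $R_\p$-modules. As before, $R_\p[-n]\in\Hh_\n$, and by naturality $B$ acts on each $N[-n]$, with $N$ an $R_\p$-module, through its map to $\End(R_\p[-n])=R_\p$. So $\Hh_\n=(R_\p\Mod)[-n]$. Comparing centres, we see that $R_\p\to B_\n$ is an isomorphism.

Let $(n,I)$ be any admissible pair and put $W=\tilde H(K(I)[-n])$. On $\Hh$ it represents $\Hom_{\D(R)}(K(I)[-n],?)$, so it is finitely presented and $h(W)$ is a finitely generated $B$-module. Let $\n\in\Y$ lie over $\p\in Y_m$ and let $N$ be an $R_\p$-module. Then
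\[
\Hom_\Hh(W_\n,N[-m])=\Hom_{\D(R)}(K(I),N[n-m]).
\]
This is zero for $m>n$ by degree reasons, and for $m<n$ because $IR_\p=R_\p$. For $m=n$ it is $\Hom_R(R/I,N)$. So $h(W)_\n\cong R_\p/IR_\p$ if $\n$ lies over $\p\in Y_n$, and $h(W)$ vanishes at all other primes of $B$.

Let $R_{n,I}$ be the quotient of $B$ by the annihilator of $h(W)$. Its spectrum is the preimage of $V(I)\cap Y_n$ in $\Y$, and its local rings are the $R_\p/IR_\p$. So $I$ kills it, and $R/I\to R_{n,I}$ is a flat epimorphism with the required image.
\end{proof}

\subsection{Sufficiency of the conditions}

\begin{prop}\label{prop.sufficient}
If (a) and (b) hold, then $\Hh$ has exact products.
\end{prop}
\begin{proof}
For admissible $(n,I)$, put $C_{n,I}=V(I)\cap Y_n$ and $W_{n,I}=R_{n,I}[-n]$. An $R_{n,I}$-module is zero if it vanishes at all $\p\in C_{n,I}$. For $Z\in\Hh$ and $\p\in\Spec(R)$, the localization $Z_\p$ lies in $\Hh$ and is exact in $Z$.

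\emph{Step 1: $W_{n,I}\cong\tilde H(K(I)[-n])$.}
If $(m,J)$ is admissible and $m>n$, then $JR_{n,I}=R_{n,I}$. So $N[-n]\in\Hh$ for each $R_{n,I}$-module $N$, by the opening remark. The kernel and cokernel of $R/I\to R_{n,I}$ have support in $\phi(n+1)$. By (a), no prime of $Y_{n+1}$ contains a prime of $C_{n,I}$, so $R_{n,I}$ vanishes at the primes of $Y_{n+1}$. Hence the cokernel has support in $\phi(n+2)$.

The cocone of $K(I)[-n]\to W_{n,I}$ is a bounded complex. Its cohomology is that cokernel in degree $n+1$, that kernel in degree $n$, and has support in $V(I)$ in lower degrees. By Subsection \ref{sub.thomason}, the cocone lies in $\U_\phi[1]$. This proves the claim. It also shows that, for $Z\in\Hh$, the map
\begin{equation}\label{eq.ext}
\Hom_{\D(R)}(W_{n,I},Z[i])\longrightarrow\Hom_{\D(R)}(K(I)[-n],Z[i])
\end{equation}
is bijective for $i=0$ and injective for $i=1$. Its target commutes with localization of $Z$.

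\emph{Step 2: If $\p\in Y_n$, then $IR_\p=0$ for some admissible $(n,I)$, and $Z_\p$ is a stalk complex in degree $n$ for each $Z\in\Hh$.}
By (a) and compactness of the constructible topology, $\Spec(R_\p)\subseteq V(I)$ for an admissible $(n,I)$. Replacing $I$ by a power, we get $IR_\p=0$. Then $R_\p$ is a direct summand of $K(I)_\p$. Since $Z_\p\in\V$, it follows that $H^i(Z_\p)=0$ for $i<n$. For $i>n$ this holds because $\p\notin\phi(i)$.

\emph{Step 3: The objects $W_{n,I}$ generate $\Hh$.}
A nonzero $Z\in\Hh$ is not in $\U_\phi^\perp$, so some $R_{n,I}$-module $\Hom_\Hh(W_{n,I},Z)$ is nonzero. By (\ref{eq.ext}), $Z_\p\neq0$ for some $\p\in C_{n,I}$. So an object of $\Hh$ which vanishes at all primes of $\bigcup_nY_n$ is zero.

Let $Z'\subseteq Z$ be the sum of the images of all morphisms $W_{n,I}\to Z$. For $\p\in Y_n$ and $I$ as in Step 2, we have $(W_{n,I})_\p=R_\p[-n]$ and $\Hom_\Hh(W_{n,I},Z)_\p=H^n(Z_\p)$. Hence $Z'_\p=Z_\p$. It follows that $Z'=Z$.

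\emph{Step 4: For each admissible $(n,I)$, there is an epimorphism $\pi:W'\to W_{n,I}$ such that $\Ext^1_\Hh(\pi,?)=0$.}
The set $C_{n,I}$ is quasi-compact, and a finitely generated ideal which vanishes at a prime vanishes near it. So a finite product of ideals given by Step 2 yields an admissible $(n,I')$ with $I'\subseteq I$ and $I'R_\p=0$ for all $\p\in C_{n,I}$. We have $R_{n,I'}/IR_{n,I'}\cong R_{n,I}$, since both are flat epimorphisms of $R/I$ with image $C_{n,I}$. By Step 1, the induced map $\pi:W'=W_{n,I'}\to W_{n,I}$ is an epimorphism in $\Hh$.

Let $Z\in\Hh$ and $\p\in C_{n,I}$. By (\ref{eq.ext}), $\Ext^1_\Hh(W',Z)_\p$ embeds into $\Hom_{\D(R)}(W',Z_\p[1])$. This group is zero, because $W'_\p=R_\p[-n]$ and $Z_\p$ is a stalk complex in degree $n$. The image of $\Ext^1_\Hh(\pi,Z)$ is an $R_{n,I'}$-module killed by $I$, so it is an $R_{n,I}$-module. It vanishes on $C_{n,I}$, and is therefore zero.

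\emph{Step 5: Products are exact.}
Let $g_j:Z_j\to Z_j''$ be a family of epimorphisms and let $f:W_{n,I}\to\prod_jZ_j''$ be a morphism. By Step 4, each component of $f\pi$ lifts to $Z_j$. So the image of $f$, which is that of $f\pi$, lies in the image of $\prod_jg_j$. By Step 3, $\prod_jg_j$ is an epimorphism.
\end{proof}

\begin{exem}
Let $R$ be von Neumann regular. All primes are maximal, Thomason subsets are open and all quotient rings are flat. So (a) and (b) always hold, and every $\Hh_\phi$ has enough projectives. Let $U\subseteq\Spec(R)$ be open and not quasi-compact, and put $\phi(n)=U$ for $n\leq0$ and $\phi(n)=\emptyset$ for $n>0$. Then $\Hh_\phi$ consists of the modules with support in $U$, and it has no finitely generated generator. So the Noetherian hypothesis cannot be removed from the second part of Theorem C.
\end{exem}

\begin{proof}[Proof of Theorem C]
Conditions 1 and 2 are equivalent by Theorem B, since $\Hh$ is locally finitely presented. Conditions 1 and 3 are equivalent by Propositions \ref{prop.necessary} and \ref{prop.sufficient}. Let now $R$ be Noetherian. Clearly 4 implies 1.

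$1)\Longrightarrow4),5)$ By (a), the minimal primes below a point of $Y_n$ lie in $Y_n$. So only finitely many $Y_n$ are nonempty, and $Y_n\subseteq V(I)\subseteq\phi(n)$, where $I$ is the product of the minimal primes in $Y_n$. By Proposition \ref{prop.necessary}, $\Y$ is closed in $\Spec(B)$, hence quasi-compact. As $\m$ is pure, there is then $e\in\m$ such that $1-e$ vanishes in $B_\n$ for all $\n\in\Y$. So $1-e$ kills $\Hh$, whence $e=1$ and $\m=B$. Theorem B gives $\Hh\simeq B\Mod$. Proposition \ref{prop.necessary} says that $R\to B$ is a flat epimorphism with image $\bigcup_nY_n$, and this image determines it.

$5)\Longrightarrow3)$ The sets $Y_n$ partition $\Spec(R')$ and are stable under generalization, so each is a union of irreducible components. As $R'$ is Noetherian, we get a finite decomposition $R'=\prod_nR'_n$ with $\Spec(R'_n)=Y_n$. Then (b) holds with $R_{n,I}=R'_n/IR'_n$.
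\end{proof}

\end{document}
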